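\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Cs}{C_{\mathrm{s}}}
\newcommand{\Cp}{C_{\mathrm{pub}}}
\newcommand{\tA}{\tilde A}
\newcommand{\tG}{\tilde G}
\newcommand{\tP}{\tilde P}
\newcommand{\tq}{\tilde q}

\begin{document}
\title{Strong Converse Theorems for Wiretap Channels with Feedback, State Information and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the strong converse for every finite-alphabet memoryless wiretap channel whose encoder receives arbitrary noisy feedback and knows a channel state noncausally. Degradedness is not assumed, and no single-letter formula for the secrecy capacity $\Cs$ is needed. If a code of length $n$ has error probability $\eps$ and variational leakage $\delta$ with $\eps+\delta<1$, then its log-size is at most $n\Cs+2d+\kappa\sqrt{nd}$, where $d=\log\frac{2}{1-\eps-\delta}$ and $\kappa$ depends only on the sizes of the two output alphabets. Thus $1-\eps-\delta$ is at most exponentially small above capacity. Both the range $\eps+\delta<1$ and the order of the square-root term are optimal. We also give a necessary and sufficient condition for the strong converse over non-stationary channels, and we prove it for indecomposable finite-state channels. With two-way public discussion, we prove it for protocols of linear length in which the receiver's announcements use sublinear private memory.
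\end{abstract}

\section{Introduction}
A transmitter that must keep a message secret often knows something about the channel noise. It may hear an echo of what was received, or it may measure an interfering signal in advance. Such knowledge can raise the secrecy capacity of the wiretap channel \cite{Wyner,CK} from zero to a positive value. It also makes the capacity hard to find: outside special cases, no single-letter formula is known, even for noiseless feedback \cite{AC,Bassi,Chia,GCP}.

In this paper we ask whether this unknown capacity is a sharp threshold. Could an adaptive encoder gamble on the noise, and communicate securely above capacity with probability one half? We show that it cannot.

\subsection{Related Work}
Tan and Bloch \cite{TB} proved that the secrecy capacity of a degraded discrete memoryless wiretap channel (DM-WTC) is unchanged if an error probability $\eps<1$ is tolerated, provided that the leakage vanishes. Hayashi, Tyagi and Watanabe \cite{HTW} extended this to variational leakage $\delta<1-\eps$ and to public feedback, again for degraded channels. The non-degraded DM-WTC was studied by Graves and Wong \cite{GW} and settled for $\eps+\delta<1$ by Tyagi and Watanabe \cite{TW}. Second-order bounds appear in \cite{YSP}. Recently, Beigi and Tomamichel \cite{BT} proved an exponential strong converse for the private capacity of quantum channels. Cheng, Hirche and Tomamichel \cite{CHT} found the exact strong converse exponent, under a fidelity criterion, for all finite-dimensional wiretap channels, including classical ones.

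In \cite{GW,TW,BT,CHT} the channel input is chosen independently of the noise. The bound of \cite{HTW} allows public feedback, but it is $\max I(X;Y|Z)$, which in general exceeds the capacity. To our knowledge, no strong converse was known for general wiretap channels with feedback or with state information at the encoder.

\subsection{Summary of Our Approach}
We condition the law of a code on the event that decoding succeeds and the eavesdropper's information density is small. This change of measure is due to Gu and Effros \cite{GE}, and was applied to secrecy in \cite{TW}. Instead of single-letterizing the conditioned law, we simulate it over the true channel. The encoder runs the conditioned code on a virtual noise sequence, obtained by occasionally overwriting what it observes. The overwriting rule is Marton's coupling \cite{Marton86}, in the causal form introduced by Kosut and Kliewer \cite{KK} for networks without secrecy constraints.

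About $\sqrt n$ symbols are overwritten, and listing their positions would cost about $\sqrt n\log n$ nats. We drive the coupling by a public seed. Given the seed, the positions have entropy $O(\sqrt n)$, and the seed reveals only $O(\sqrt n)$ nats about the virtual system. These two estimates rest on the quadratic form of the coupling inequality, which goes back to \cite{Marton96}. For non-adaptive problems, the logarithmic factor was removed from blowing-up arguments by a different method, reverse hypercontractivity \cite{LHV}.

\subsection{Main Contributions}
Our main result, Theorem~\ref{thm:main}, strengthens \cite[Thm.~3]{TB} and the wiretap theorem of \cite{TW} by allowing arbitrary feedback from the channel and noncausal state information. It is nonasymptotic, and it gives the $(\eps,\delta)$-capacity under variational leakage, in terms of ordinary capacities, for all $\eps<1$ and all $\delta$. Theorems~\ref{thm:nonstat} and~\ref{thm:fsc} answer two questions raised in \cite{TB}, on non-stationary channels and on channels with memory. Theorem~\ref{thm:pub} is a partial result for non-degraded channels with public discussion.

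\subsection{Paper Organization}
Section~\ref{sec:model} describes the model. Section~\ref{sec:results} states the results, and Section~\ref{sec:concl} discusses what remains open. All proofs are in Section~\ref{sec:proofs}.

\section{System Model and Definitions}\label{sec:model}
\subsection{Basic Notations}
All channel alphabets are finite and logarithms are natural. We write $[i:j]=\{i,\dots,j\}$ and $a^+=\max\{a,0\}$. The binary entropy function is $h$, and $\bbV(P,Q)=\frac12\sum_a|P(a)-Q(a)|$. The unnormalized information density is the random variable
\[
\imath(A;B)=\log\frac{P_{AB}(A,B)}{P_A(A)P_B(B)}.
\]

\subsection{System Model}
At time $i$ the channel has a state $T_i\sim p_i$, and the states are independent. On input $X_i$ it produces $(Y_i,Z_i,S_i)\sim W_i(\cdot|X_i,T_i)$. The legitimate receiver observes $Y_i$, the eavesdropper observes $Z_i$, and $S_i$ is fed back to the encoder. The encoder knows all of $T^n$ in advance. The channel is \emph{stationary} if $(p_i,W_i)$ does not depend on $i$.

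\begin{definition}
A code of length $n$ has a message $M$, uniform on $[1:M_n]$, encoding kernels $Q_1,\dots,Q_n$, and a decoder $\hat M=\varphi(Y^n)$. It induces the law
\begin{equation}\label{eq:law}
P(m,t^n,x^n,s^n,y^n,z^n)=P_M(m)\prod_{i=1}^n p_i(t_i)\,Q_i(x_i|m,t^n,x^{i-1},s^{i-1})\,W_i(y_i,z_i,s_i|x_i,t_i).
\end{equation}
Its error probability is $\eps_n=\Pr(\hat M\ne M)$.
\end{definition}

Every encoder with private randomness can be written in this form. Constant $S$ and $T$ give the DM-WTC. The choice $S=Y$ gives noiseless secure feedback \cite{AC}, and a general $S$ gives generalized feedback \cite{Bassi}. A nonconstant $T$ gives the model of \cite{GCP}. Causal state information, as in \cite{Chia}, is also covered: take $T$ constant, let the inputs be maps from states to letters, and let $S$ reveal the state.

We number the secrecy metrics as in \cite{BL,TB}:
\begin{gather*}
\bbS_1=I(M;Z^n),\qquad \bbS_2=\bbV(P_{MZ^n},P_M\times P_{Z^n}),\qquad \bbS_3=\Pr(\imath(M;Z^n)>\eta),\\
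\bbS_4=\tfrac1nI(M;Z^n),\qquad \bbS_6=\Pr(\imath(M;Z^n)>n\eta).
\end{gather*}
In $\bbS_3$ the constant $\eta>0$ is arbitrary but fixed. Constraints on $\bbS_6$ are imposed for every $\eta>0$. We omit the metric $\bbS_5=\bbS_2/n$, which tends to zero for all codes and therefore imposes no secrecy.

\begin{definition}
The capacity $C^{(j)}_{\eps,\delta}$ is the supremum of $\liminf\frac1n\log M_n$ over sequences of codes with $\limsup\eps_n\le\eps$ and $\limsup\bbS_j\le\delta$. The \emph{secrecy capacity} is $\Cs=C^{(1)}_{0,0}$. The \emph{optimistic capacity} $\overline C^{(j)}$ is the same supremum over sequences with $\liminf\eps_n<1$ and $\bbS_j\to0$.
\end{definition}

The partial strong converse of \cite{TB} is the equality $C^{(j)}_{0,0}=\overline C^{(j)}$. We call $(j,\eps,\delta)$ \emph{admissible} in the following three cases:
\begin{itemize}
\item $j=1$, $\eps<1$ and $\delta<\infty$;
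\item $j\in\{2,3,6\}$ and $\eps+\delta<1$;
\item $j=4$, $\eps<1$ and $\delta=0$.
\end{itemize}

\section{Main Results}\label{sec:results}
\subsection{A Bound for General Memoryless Wiretap Channels}
Replace $M$ in \eqref{eq:law} by a finite-valued random variable $V$ with an arbitrary law, and define
\begin{equation}\label{eq:Gamma}
\Gamma_n=\sup\,\big[I(V;Y^n)-I(V;Z^n)\big]=\sup\,\big[H(V|Z^n)-H(V|Y^n)\big],
\end{equation}
where the supremum is over $V$ and the encoding kernels. This is the quantity that appears in a weak converse. It also controls codes that succeed only rarely.

\begin{theorem}[General Bound]\label{thm:bound}
Consider any channel as above, stationary or not. If a code satisfies
\begin{equation}\label{eq:hyp}
\Pr\big(\hat M=M,\ \imath(M;Z^n)\le\theta\big)\ge e^{-d}
\end{equation}
for some $\theta,d\ge0$, then
\begin{equation}\label{eq:bound}
\log M_n\le\Gamma_n+\theta+d+\kappa\sqrt{nd},\qquad\text{where }\kappa=13+2\log(|\calY||\calZ|).
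\end{equation}
\end{theorem}

The constant does not depend on the transition probabilities, or on the input, state and feedback alphabets.

\subsection{Strong Converse Theorems for Specific Models}
\subsubsection{Stationary Channels with Feedback and State Information}
Let $C_{\mathrm m}$ be the capacity without a secrecy constraint, that is, the value of $\Cs$ when $Z$ is replaced by a constant.

\begin{theorem}[Strong Converse]\label{thm:main}
For every stationary channel, the following hold.
\begin{enumerate}
\item[(a)] Every code with error probability $\eps$ and $\bbS_2=\delta$, where $\eps+\delta<1$, satisfies
\[
\log M_n\le n\Cs+2d+\kappa\sqrt{nd},\qquad d=\log\frac{2}{1-\eps-\delta}.
\]
Consequently, if $\log M_n\ge n(\Cs+\gamma)$ with $\gamma>0$, then
\[
\eps_n+\bbS_2\ge1-2\exp\Big(-n\min\Big\{\frac\gamma4,\frac{\gamma^2}{4\kappa^2}\Big\}\Big).
\]
\item[(b)] $C^{(j)}_{\eps,\delta}=\overline C^{(j)}=\Cs=\lim\Gamma_n/n$ for all admissible $(j,\eps,\delta)$.
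\item[(c)] $C^{(2)}_{\eps,\delta}=C_{\mathrm m}$ if $\eps<1$ and $\eps+\delta\ge1$.
\end{enumerate}
\end{theorem}

Part (c) shows that the range $\eps+\delta<1$ cannot be enlarged when $\Cs<C_{\mathrm m}$. The term $\kappa\sqrt{nd}$ has the right order in $n$, $d$ and $\log|\calY|$. Indeed, let $Z,S,T$ be constant and let the main channel be the $q$-ary erasure channel with erasure probability $1/2$. By \cite{PPV}, there are codes with
\[
\log M_n\ge n\Cs+\tfrac12(\log q)\sqrt n\,\Phi^{-1}(\eps)-O(\log n),
\]
where $\Phi$ is the standard normal distribution function. Moreover, $\Phi^{-1}(\eps)\sim\sqrt{2d}$ as $\eps\uparrow1$.

\subsubsection{Non-Stationary Channels}
Now let $S$ and $T$ be constant, and put
\[
\Cs(W_i)=\max_{V-X-(Y,Z)}\big[I(V;Y)-I(V;Z)\big],
\]
evaluated for $W_i$. In \cite[Thm.~4]{TB}, a sufficient condition for the partial strong converse was found for degraded, weakly symmetric channels, and a necessary and sufficient condition was left open. We give one that needs neither assumption.

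\begin{theorem}[Non-Stationary Channels]\label{thm:nonstat}
For any sequence of DM-WTCs $W_1,W_2,\dots$ on fixed alphabets and all admissible $(j,\eps,\delta)$,
\[
C^{(j)}_{\eps,\delta}=\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\Cs(W_i),\qquad
\overline C^{(j)}=\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\Cs(W_i).
\]
Hence the partial strong converse holds if and only if these Ces\`aro means converge.
\end{theorem}

\subsubsection{Finite-State Channels}
A finite-state wiretap channel is a kernel $W(y,z,\sigma'|x,\sigma)$, where $\sigma$ and $\sigma'$ are the current and next states. The initial state $\sigma_0$ is fixed. Here the encoder has no feedback or state information, and $\Gamma_n$ and the capacities are defined as before. We assume that the channel is \emph{indecomposable}. By \cite[Thm.~4.6.3]{Gallager}, this means that for some $L_0$ and every input word of length $L_0$, there is a state that this word reaches with positive probability from every starting state.

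\begin{theorem}[Channels with Memory]\label{thm:fsc}
For every indecomposable finite-state wiretap channel there are constants $c$ and $\kappa'$ such that \eqref{eq:hyp} implies
\[
\log M_n\le n\Cs+c+\theta+d+\kappa'\sqrt{nd}.
\]
Moreover, Theorem~\ref{thm:main}(b) holds for this channel.
\end{theorem}

\subsubsection{Public Discussion}
Finally, we let the receiver take an active part, as in \cite{Maurer,HTW}. Fix a DM-WTC. A \emph{protocol} has $N$ steps in a fixed order. Of these, $n$ are channel uses. In each of the others, the sender or the receiver announces one public bit. The sender's inputs and bits are random functions of $M$, her earlier inputs and the transcript so far.

The receiver's bits come from a device with a private register, which takes at most $e^\ell$ values and has a fixed initial value. At each step the device computes the new register value, and the receiver's bit if it is his turn. These are a random function of the old value, the transcript so far and the new channel output, if there is one. The decoder is not restricted: it sees $(Y^n,F)$, where $F$ is the whole transcript. The eavesdropper sees $(Z^n,F)$, which replaces $Z^n$ in the secrecy metrics.

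Let $\Cp$ be the secrecy capacity when $N$ and $\ell$ are unrestricted.

\begin{theorem}[Public Discussion]\label{thm:pub}
If a protocol satisfies $\Pr(\hat M=M,\ \imath(M;Z^n,F)\le\theta)\ge e^{-d}$, then for every integer $w\ge1$,
\begin{equation}\label{eq:pub}
\log M_n\le n\Cp+\theta+d+w\ell+\sqrt{wd}\,\Big(10+\ell+\Big\lceil\frac Nw\Big\rceil\log(2|\calY||\calZ|)\Big).
\end{equation}
For every admissible $(j,\eps,\delta)$, the capacity of protocols with $N=O(n)$ and $\ell=o(n)$ equals $\Cp$.
\end{theorem}

\section{Conclusion and Future Work}\label{sec:concl}
Observing the noise can increase the secrecy capacity, but for memoryless channels the capacity remains a sharp threshold.

The natural remaining statement is Theorem~\ref{thm:pub} with no restriction on $N$ and $\ell$. We have neither proved nor disproved it. Our coupling must be computed by one terminal that knows everything affecting the later actions of both, and this fails when both keep long private histories. Theorem~\ref{thm:pub} shows that a counterexample would need either linear private memory in the receiver's announcements or a superlinear amount of discussion.

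We also have not determined the exact second-order term or the exact strong converse exponent with feedback, and we have not treated continuous outputs.

\section{Proofs}\label{sec:proofs}
\subsection{A Seeded Causal Coupling}
Let $P$ and $\tP$ be laws of a finite sequence $A=(A_1,A_2,\dots)$ of finite-valued random variables, with $D(\tP\|P)\le d$. Let $\calK$ be a set of $K$ indices, called \emph{noise steps}. The other indices are \emph{free steps}. The \emph{seed} $U=(U_k)_{k\in\calK}$ consists of independent uniform variables on $[0,1]$, and $U_k$ is not used before step $k$.

We generate a sequence $\tA$ one step at a time. At step $k$, write $q_k=P(\cdot|\tA^{k-1})$ and $\tq_k=\tP(\cdot|\tA^{k-1})$ for the two conditional laws of $A_k$.
\begin{itemize}
\item At a free step, draw $\tA_k\sim\tq_k$ with fresh randomness.
\item At a noise step, we are handed a \emph{proposal} $\bar A_k$. Its conditional law, given $U$ and everything generated earlier, must be $q_k$. Put
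\[
\rho_k(a)=\Big(1-\frac{\tq_k(a)}{q_k(a)}\Big)^+,\qquad B_k=\mathbf 1\{U_k<\rho_k(\bar A_k)\}.
\]
If $B_k=0$, set $\tA_k=\bar A_k$. If $B_k=1$, we say that the step is \emph{flagged}, and we draw $\tA_k$ with fresh randomness from the law proportional to $(\tq_k-q_k)^+$.
\end{itemize}
Write $B=(B_k)_{k\in\calK}$ and $|B|=\sum_kB_k$.

\begin{lemma}\label{lem:couple}
The sequence $\tA$ has law $\tP$, and
\begin{equation}\label{eq:three}
\bbE|B|\le\sqrt{Kd/2},\qquad H(B|U)\le2\sqrt{Kd},\qquad I(\tA;U)\le3\sqrt{Kd}.
\end{equation}
\end{lemma}

The first bound is the causal blowing-up lemma of \cite[Lem.~12]{KK}.

\begin{proof}
Fix a noise step and a value of $\tA^{k-1}$, and drop the index $k$. Put $D=D(\tq\|q)$ and $v=\bbV(\tq,q)$. If $v=0$ the step is never flagged and contributes zero to all the sums below. Otherwise let
\[
\nu=(\tq-q)^+/v,\qquad g(u)=q(\{a:\rho(a)>u\}),
\]
so that $\int_0^1g(u)\,du=v$. Given the past and the whole seed, with $U_k=u$, the symbol $\tA_k$ has law
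\[
\pi_u(a)=q(a)\mathbf 1\{u\ge\rho(a)\}+g(u)\nu(a).
\]
The integral of $\pi_u$ over $u$ is $\min\{q,\tq\}+(\tq-q)^+=\tq$. Since $U_k$ is independent of the past, it follows that $\tA\sim\tP$.

Let $d_k=\bbE D(\tq_k\|q_k)$. The chain rule gives $\sum_{k\in\calK}d_k\le d$, and therefore
\begin{equation}\label{eq:cs}
\sum_{k\in\calK}\sqrt{d_k}\le\sqrt{Kd}.
\end{equation}
The step is flagged with conditional probability $v$, and $v\le\sqrt{D/2}$ by Pinsker's inequality. Jensen's inequality and \eqref{eq:cs} give the first bound in \eqref{eq:three}.

For the other two bounds, Taylor's theorem gives $x\log x-x+1\ge(x-1)^2/(2\max\{1,x\})$ for $x\ge0$. Applied to $x=\tq(a)/q(a)$, this yields
\begin{equation}\label{eq:quad}
\sum_{a:\,q(a)>0}\frac{(\tq(a)-q(a))^2}{\max\{q(a),\tq(a)\}}\le2D.
\end{equation}
In particular, $\bbE[\rho_k(\bar A_k)^2]\le2d_k$. Now average over the past, and let $f(u)=\Pr(B_k=1|U_k=u)=\Pr(\rho_k(\bar A_k)>u)$. Then
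\[
\int_0^1uf(u)\,du=\tfrac12\bbE[\rho_k(\bar A_k)^2]\le d_k.
\]
For $\alpha\ge0$ we have $h(x)\le\alpha x+\log(1+e^{-\alpha})\le\alpha x+e^{-\alpha}$. Taking $\alpha=\lambda u$ with $\lambda>0$ gives
\[
H(B_k|U_k)=\int_0^1h(f(u))\,du\le\lambda d_k+\frac1\lambda.
\]
Optimizing over $\lambda$ gives $H(B_k|U_k)\le2\sqrt{d_k}$. The second bound follows from $H(B|U)\le\sum_kH(B_k|U_k)$ and \eqref{eq:cs}.

For the third bound, the chain rule gives
\[
I(\tA;U)=\sum_kI(\tA_k;U|\tA^{k-1})=\sum_{k\in\calK}\bbE\int_0^1D(\pi_u\|\tq)\,du,
\]
because free steps contribute zero. We bound the integral one letter at a time. A letter with $\tq(a)\le q(a)$ contributes
\[
\tq(a)\log\frac{q(a)}{\tq(a)}\le q(a)-\tq(a),
\]
and these contributions sum to at most $v$. For a letter with $\tq(a)>q(a)$ we have $\pi_u=q+g\nu$, where we suppress the arguments. Using $g\le1$ and $\log(1+x)\le\min\{x,\sqrt x\}$, we obtain
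\[
\pi_u\log\frac{\pi_u}{\tq}\le(q+g\nu)\log\Big(1+\frac{g\nu}{\tq}\Big)\le g\nu+g\nu\sqrt{\nu/\tq}.
\]
Integrate over $u$ and sum over these letters. By the Cauchy--Schwarz inequality and \eqref{eq:quad}, the result is at most
\[
v+\sum\sqrt\nu\,\frac{v\nu}{\sqrt{\tq}}\le v+\Big(\sum\frac{(\tq-q)^2}{\tq}\Big)^{1/2}\le v+\sqrt{2D}.
\]
Hence $\int_0^1D(\pi_u\|\tq)\,du\le2v+\sqrt{2D}\le3\sqrt D$. Jensen's inequality and \eqref{eq:cs} complete the proof.
\end{proof}

In each application, the receiver and the eavesdropper have real observations $G_Y,G_Z$ and virtual observations $\tG_Y,\tG_Z$. The virtual ones are functions of $\tA$.

\begin{lemma}\label{lem:account}
If $V$ is a function of $\tG_Y$, then
\begin{equation}\label{eq:account}
H(V|\tG_Z)\le\big[H(V|G_Z,U)-H(V|G_Y,U)\big]+3\sqrt{Kd}+H(\tG_Y|G_Y,U)+H(G_Z|\tG_Z,U).
\end{equation}
\end{lemma}
\begin{proof}
We have
\[
H(V|\tG_Z)\le I(\tA;U)+H(V|\tG_Z,U)\le I(\tA;U)+H(G_Z|\tG_Z,U)+H(V|G_Z,U).
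\]
Add the nonnegative quantity $H(\tG_Y|G_Y,U)-H(V|G_Y,U)$ to the right-hand side, and apply Lemma~\ref{lem:couple}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
Let $\calE$ be the event in \eqref{eq:hyp}, and let $\tP=P(\cdot|\calE)$. Then $D(\tP\|P)=-\log P(\calE)\le d$. We mark variables with law $\tP$ by a tilde, and we write $V=\tilde M$. By the definition of $\calE$, we have $V=\varphi(\tilde Y^n)$ and $P_{M|Z^n}(V|\tilde Z^n)\le e^\theta/M_n$. Therefore
\begin{equation}\label{eq:equiv}
H(V|\tilde Z^n)=\bbE\big[-\log P_{M|Z^n}(V|\tilde Z^n)\big]-D(\tP_{M|Z^n}\|P_{M|Z^n}|\tP_{Z^n})\ge\log M_n-\theta-d.
\end{equation}

List the variables in the order
\[
M,\quad T_1,\dots,T_n,\quad X_1,S_1,\dots,X_n,S_n,\quad(Y_1,Z_1),\dots,(Y_n,Z_n).
\]
The steps $M$ and $X_i$ are free, and the other $K=3n$ steps are noise steps. By \eqref{eq:law}, the laws $q_k$ at the three noise steps belonging to time $i$ are
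\[
p_i,\qquad W_i(s|\tilde X_i,\tilde T_i),\qquad W_i(y,z|\tilde X_i,\tilde T_i,\tilde S_i).
\]
The second is a marginal of $W_i$ and the third is a conditional law of $W_i$. We run the coupling over the true channel, whose variables carry no tilde, as follows.
\begin{enumerate}
\item The encoder is given $V\sim\tP_M$. It uses the true states $T_1,\dots,T_n$ as the proposals for the state steps.
\item At time $i$ it draws $\tilde X_i$ and transmits $X_i=\tilde X_i$. If the state step of time $i$ was not flagged, it uses the true feedback $S_i$ as the next proposal. Otherwise it uses a private sample from $q_k$.
\item The last $n$ steps serve only the analysis. If neither earlier step of time $i$ was flagged, the proposal is the true pair $(Y_i,Z_i)$. Otherwise it is a fresh sample from $q_k$.
\end{enumerate}
Each proposal has the required conditional law. In the first two stages this follows from the independence of the states and the memorylessness of the channel. For the third, note that the encoder sees the outputs only through $S^n$. Hence, given the seed and everything in the first two stages, the true pairs $(Y_i,Z_i)$ are independent with laws $W_i(y,z|X_i,T_i,S_i)$. This law is $q_k$ whenever the true pair is used.

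The variables $V$, $T^n$ and $U$ are independent. For each fixed value of $U$, the first two stages define a valid encoder driven by $V$. So \eqref{eq:Gamma} gives
\[
H(V|Z^n,U)-H(V|Y^n,U)\le\Gamma_n.
\]
If no step of time $i$ is flagged, then $(\tilde Y_i,\tilde Z_i)=(Y_i,Z_i)$. Thus $B$ identifies at most $|B|$ times outside which the real and virtual outputs agree, and
\begin{align*}
H(\tilde Y^n|Y^n,U)&\le H(B|U)+\bbE|B|\log|\calY|,\\
H(Z^n|\tilde Z^n,U)&\le H(B|U)+\bbE|B|\log|\calZ|.
\end{align*}
Substituting these bounds, \eqref{eq:three} and \eqref{eq:equiv} into \eqref{eq:account}, we get
\[
\log M_n-\theta-d\le\Gamma_n+7\sqrt{3nd}+\sqrt{3nd/2}\,\log(|\calY||\calZ|).
\]
This implies \eqref{eq:bound}. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:main}}
We first record the standard direct theorem in the form that we need.

\begin{lemma}\label{lem:direct}
For each $n$, fix a variable $V_n$ and an encoder driven by it. Let $a_n$ and $b_n\ge0$ be $O(n)$. Suppose that for every $\xi>0$ the probabilities
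\[
\Pr(\imath(V_n;Y^n)<a_n-n\xi)\quad\text{and}\quad\Pr(\imath(V_n;Z^n)>b_n+n\xi)
\]
decay exponentially in $n$. Then for every $\xi>0$ there are codes with $\log M_n\ge a_n-b_n-5n\xi$ for which $\eps_n$ and all the metrics $\bbS_j$ tend to zero.
\end{lemma}
\begin{proof}
Assign $M_n'$ independent copies of $V_n$ to each message. To send a message, drive the encoder with one of its copies, chosen uniformly. The threshold-decoding and soft-covering bounds \cite{Hayashi,Cuff} state that, on average over the codebook and for any $\beta>0$,
\begin{align*}
\eps_n&\le\Pr\big(\imath(V_n;Y^n)\le\log(M_nM_n')+\beta\big)+e^{-\beta},\\
\bbS_2&\le2\Pr\big(\imath(V_n;Z^n)>\log M_n'-\beta\big)+e^{-\beta/2}.
\end{align*}
Take $\beta=n\xi$, $M_n'=\lceil e^{b_n+2n\xi}\rceil$ and $M_n=\lceil e^{a_n-b_n-5n\xi}\rceil$. If $M_n=1$ there is nothing to prove. Otherwise some codebook has exponentially small $\eps_n+\bbS_2$. Continuity of entropy gives $\bbS_1\le\bbS_2\log M_n+h(\bbS_2)\to0$, so $\bbS_4\to0$ as well. Finally, $(1-e^{-\eta})\bbS_3\le\bbS_2$ and $\bbS_6\le\bbS_3$.
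\end{proof}

Fix $L$, a variable $V$ and an encoder of length $L$. Use them independently in $\lfloor n/L\rfloor$ consecutive blocks, and fill the remaining channel uses with a fixed letter. Both information densities are then sums of i.i.d.\ finite-valued terms. Lemma~\ref{lem:direct} and the Chernoff bound show that the rate $[I(V;Y^L)-I(V;Z^L)]/L$ is achievable under every metric. Hence
\begin{equation}\label{eq:ach}
\Gamma_L\le L\Cs\quad\text{for all }L.
\end{equation}

The set $\{\imath(M;Z^n)>\theta\}$ has mass at most $e^{-\theta}$ under $P_M\times P_{Z^n}$. Also, the negative part of an information density has mean at most $1$. These two facts give
\begin{equation}\label{eq:tails}
\Pr(\imath(M;Z^n)>\theta)\le\min\Big\{\bbS_2+e^{-\theta},\ \frac{\bbS_1+1}{\theta}\Big\}.
\end{equation}

\emph{Part (a).} With $\theta=d=\log\frac2{1-\eps-\delta}$, the probability in \eqref{eq:hyp} is at least $1-\eps-\delta-e^{-d}=e^{-d}$. The first claim follows from Theorem~\ref{thm:bound} and \eqref{eq:ach}. The second claim is trivial if $\eps_n+\bbS_2\ge1$. Otherwise $n\gamma\le2d+\kappa\sqrt{nd}$, so $d\ge n\gamma/4$ or $d\ge n\gamma^2/(4\kappa^2)$.

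\emph{Part (b).} For an admissible triple, choose
\begin{equation}\label{eq:theta}
\theta=\sqrt{n(\bbS_1+1)}\ \ (j=1,4),\qquad\theta=\sqrt n\ \ (j=2),\qquad\theta=\eta\ \ (j=3),\qquad\theta=n\eta\ \ (j=6).
\end{equation}
By \eqref{eq:tails} and the definitions, \eqref{eq:hyp} then holds with a constant $d$ for all large $n$. We have $\theta=o(n)$, except when $j=6$, where we let $\eta\downarrow0$ at the end. Theorem~\ref{thm:bound} gives
\begin{equation}\label{eq:conv}
C^{(j)}_{\eps,\delta}\le\liminf\frac{\Gamma_n}n,\qquad\overline C^{(j)}\le\limsup\frac{\Gamma_n}n.
\end{equation}
For the second inequality, apply the same argument along a subsequence on which $\eps_n$ stays bounded away from $1$. Both capacities are at least $\Cs$, so \eqref{eq:ach} and \eqref{eq:conv} prove the claim.

\emph{Part (c).} The upper bound is part (b) with $Z$ constant. For the lower bound, take reliable codes at a rate below $C_{\mathrm m}$. Encode the true message with probability $1-\eps$, and an independent uniform message otherwise. Then $\eps_n\le\eps+o(1)$ and $\bbS_2\le1-\eps\le\delta$. \hfill\IEEEQED

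\subsection{Proof of Theorem~\ref{thm:nonstat}}
Put $G_i=(Y^{i-1},Z_{i+1}^n)$. The Csisz\'ar--K\"orner sum identity \cite{CK} gives
\[
I(V;Y^n)-I(V;Z^n)=\sum_{i=1}^n\big[I(V;Y_i|G_i)-I(V;Z_i|G_i)\big].
\]
Since $(V,G_i)-X_i-(Y_i,Z_i)$ is a Markov chain, the $i$-th term is at most $\Cs(W_i)$. Thus $\Gamma_n\le\sum_i\Cs(W_i)$. The derivation of \eqref{eq:conv} did not use stationarity, so it gives both upper bounds.

For the lower bounds, choose independent pairs $(V_i,X_i)$ that attain $\Cs(W_i)$. Both information densities are sums of independent terms, and these terms satisfy
\[
\bbE e^{|\imath(V_i;Y_i)|/2}\le\bbE\big[P(Y_i|V_i)^{-1/2}\big]+\bbE\big[P(Y_i)^{-1/2}\big]\le2\sqrt{|\calY|},
\]
and likewise for $Z_i$. By Bernstein's inequality, Lemma~\ref{lem:direct} applies with $a_n=\sum_iI(V_i;Y_i)$ and $b_n=\sum_iI(V_i;Z_i)$. This proves the formula for $C^{(j)}_{\eps,\delta}$.

For $\overline C^{(j)}$, use these codes along a subsequence that attains the limit superior. At all other lengths use an encoder that ignores the message. Such an encoder leaks nothing, whatever the size of the message set. \hfill\IEEEQED

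\subsection{Proof of Theorem~\ref{thm:fsc}}
Realize the channel by i.i.d.\ random tables $\Omega_1,\Omega_2,\dots$. Each table contains an independent sample from $W(\cdot|x,\sigma)$ for every pair $(x,\sigma)$. At time $i$ the channel reads the entry of $\Omega_i$ given by its input and state.

Fix an input word of length $L_0$ and a state $\sigma^*$ as in the definition of indecomposability. Let $\Sigma_r$ be the set of states from which the last $L_0-r$ letters can lead to $\sigma^*$. Then $\Sigma_0$ contains all states and $\Sigma_{L_0}=\{\sigma^*\}$. The table entries are independent, so with positive probability the $r$-th table maps $\Sigma_{r-1}$ into $\Sigma_r$ for every $r$. In that case all starting states \emph{merge} into one. There are finitely many words, so this probability is at least some $\beta>0$. Hence, for any input sequence chosen independently of the tables, the expected merging time is at most $\tau=L_0/\beta$.

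\emph{Converse.} Condition on the event in \eqref{eq:hyp}, so that \eqref{eq:equiv} holds. Apply the coupling to $(M,X^n,\Omega_1,\dots,\Omega_n)$, with $M$ and $X^n$ free and with the true tables as proposals. Thus $K=n$. The encoder transmits $\tilde X^n$. The virtual outputs are computed from $\sigma_0$, $\tilde X^n$ and the virtual tables.

Let $R_i$ be the number of true tables $\Omega_{i+1},\Omega_{i+2},\dots$ needed to merge all states, truncated at $n-i$. Define
\[
\calJ=\bigcup_{i:\,B_i=1}[i:i+R_i].
\]
The real and virtual outputs agree at every time $t\notin\calJ$. This is clear if no step up to time $t$ is flagged. Otherwise let $i\le t$ be the last flagged time. The two systems use the same tables at times $i+1,\dots,t$, and $t>i+R_i$, so their states have merged before time $t$.

The tables after time $i$ are independent of $(B_i,\tilde X^n)$. Therefore $\bbE|\calJ|\le(1+\tau)\bbE|B|$. If $t-1\notin\calJ$, then $t\in\calJ$ exactly when $B_t=1$. The chain rule thus gives $H(\calJ|B)\le\bbE|\calJ|\log2$. Consequently,
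\[
H(\tilde Y^n|Y^n,U)\le H(B|U)+(1+\tau)\,\bbE|B|\log(2|\calY|),
\]
and $H(Z^n|\tilde Z^n,U)$ obeys the same bound with $\calZ$ in place of $\calY$. Lemmas~\ref{lem:couple} and~\ref{lem:account} now give \eqref{eq:bound} with a constant $\kappa'$ in place of $\kappa$. So \eqref{eq:conv} also holds.

\emph{Direct part.} It remains to show that $\Gamma_L\le L\Cs+c$ for all $L$. Fix $V$ and an encoder of length $L$. Use them independently in $n'=\lfloor n/L\rfloor$ blocks, and pad with a fixed letter. Let $V_n$ collect the $n'$ copies of $V$.

Compare the true system with a \emph{nominal} one. It has the same inputs and tables, but its state is reset to $\sigma_0$ at the start of every block, and it has no outputs after time $n'L$. The nominal blocks are i.i.d. In block $r$ the outputs of the two systems agree after the first $R'_r$ places, where $R_r'$ is the merging time in that block, truncated at $L$. The $R'_r$ are i.i.d.\ with mean at most $\tau$.

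Let $\Delta$ list the numbers $R_r'$, the outputs of both systems in those places, and the true outputs after time $n'L$. By Hoeffding's inequality, $\sum_rR_r'\le(\tau+1)n'$ except with exponentially small probability. On that event, and for large $n$, $\Delta$ lies in a fixed set of size at most $e^{c_0n'}$, where
\[
c_0=(\tau+2)\log2+2(\tau+1)\log(|\calY||\calZ|)+1.
\]
For any finite-valued $G$, it follows that $-\log P(\Delta|G)\le(c_0+1)n'$ except with exponentially small probability. The same holds with $(V_n,G)$ in place of $G$. Hence, with the same kind of exception,
\[
|\imath(V_n;G,\Delta)-\imath(V_n;G)|=|\log P(\Delta|V_n,G)-\log P(\Delta|G)|\le(c_0+1)n'.
\]
Given $\Delta$, the true and nominal outputs of the receiver determine each other, and so do those of the eavesdropper. Thus each true information density is within $2(c_0+1)n'$ of its nominal counterpart, except with exponentially small probability. Lemma~\ref{lem:direct} shows that the rate
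\[
\frac1L\big[I(V;Y^L)-I(V;Z^L)-c\big],\qquad c=4(c_0+1),
\]
is achievable. The constant $c$ does not depend on $L$. Together with the converse, this proves the theorem. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:pub}}
Let $\Gamma_n^{\mathrm{pub}}$ be the supremum of $H(V|Z^n,F)-H(V|Y^n,F)$ over all $V$ and all protocols with $n$ channel uses. A fixed protocol is a wiretap channel from $V$ to the two observations. Repeating it as in the proof of \eqref{eq:ach} gives $\Gamma_n^{\mathrm{pub}}\le n\Cp$. Conversely, Fano's inequality gives $\Cp\le\sup_n\Gamma_n^{\mathrm{pub}}/n$. Repetitions of a fixed protocol have $N=O(n)$ and $\ell=O(1)$, so such protocols achieve every rate below $\Cp$.

To prove \eqref{eq:pub}, split the steps into $w$ consecutive segments of at most $b=\lceil N/w\rceil$ steps. Let the receiver also announce his register at the end of every segment. For segment $r$, let $F_r$ consist of its public bits and this announcement. Let $A_r$ consist of $F_r$ and the channel inputs of the segment, and let $O_r$ consist of its channel outputs. Because the register is announced, the past affects segment $r$ only through $(M,A^{r-1})$. Hence
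\[
P(m,a^w,o^w)=P_M(m)\prod_{r=1}^wP(a_r|m,a^{r-1})\,P(o_r|m,a^r).
\]
Let $\tP$ be $P$ conditioned on the event in the theorem, and let $V=\tilde M$. Put $\tG_Y=(\tilde Y^n,\tilde F^w)$ and $\tG_Z=(\tilde Z^n,\tilde F^w)$. Then $V$ is a function of $\tG_Y$. The register announcements have entropy at most $w\ell$, so the argument for \eqref{eq:equiv} gives
\begin{equation}\label{eq:pubequiv}
H(V|\tG_Z)\ge\log M_n-\theta-d-w\ell.
\end{equation}

Apply the coupling to $(M,A_1,\dots,A_w,O_1,\dots,O_w)$. Only $M$ is free, so $K=2w$. For $r=1,\dots,w$, the terminals run segment $r$ as if the past were $(V,\tA^{r-1})$. To do so the receiver needs only $\tilde F^{r-1}$, which will be public. The sender observes the resulting $A_r$ and uses it as the proposal. She announces whether the step is flagged, and if it is, she announces $\tilde F_r$.

The last $w$ steps serve only the analysis. The proposal for $O_r$ is the true output of segment $r$ if the step $A_r$ was not flagged, and a fresh sample otherwise. Later segments depend on earlier ones only through the virtual past. So, given the seed and everything generated in the steps up to $A_w$, the true $O_r$ are independent with laws $P(\cdot|V,\tA^{r-1},A_r)$. The proposals therefore have the required laws.

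Let $G_Y$ and $G_Z$ be the real observations, including all public announcements. For each fixed seed we have described a protocol with $n$ channel uses. The bracket in \eqref{eq:account} is thus at most $n\Cp$.

Given $B$, the observation $G_Y$ determines $\tG_Y$ except for the virtual outputs in segments that have a flag. Likewise, $\tG_Z$ determines $G_Z$ except for the true outputs and the true $F_r$ in those segments. Hence
\begin{align*}
H(\tG_Y|G_Y,U)&\le H(B|U)+\bbE|B|\cdot b\log|\calY|,\\
H(G_Z|\tG_Z,U)&\le H(B|U)+\bbE|B|\cdot\big(\ell+b\log(2|\calZ|)\big).
\end{align*}
Now \eqref{eq:three}, \eqref{eq:account} and \eqref{eq:pubequiv} give \eqref{eq:pub}, since $7\sqrt2<10$.

Finally, suppose that $N\le\lambda n$ for a constant $\lambda$ and that $\ell=o(n)$. For an admissible triple, choose $\theta$ as in \eqref{eq:theta}, so that $d$ is constant. Divide \eqref{eq:pub} by $n$ and let $n\to\infty$ with $w$ fixed. When $j=6$, then let $\eta\downarrow0$. This gives
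\[
\limsup_{n\to\infty}\frac1n\log M_n\le\Cp+\lambda\sqrt{d/w}\,\log(2|\calY||\calZ|).
\]
Letting $w\to\infty$ completes the proof. \hfill\IEEEQED

\end{document}
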